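\documentclass{amsart}

\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\mre}{Re}

\begin{document}
\title[The backward shift on $H^1$ via Riesz factorization]{The norm of the backward shift on $H^1$ via Riesz factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brevig and Seip proved that the backward shift has norm $2/\sqrt{3}$ on $H^1$ and found all its extremal functions. We obtain both results by applying an elementary inequality for two complex numbers to the two $H^2$ factors of an $H^1$ function.
\end{abstract}

\subjclass{Primary 30H10. Secondary 47B38.}

\maketitle

\section{Introduction}
Write $H^p$ for the Hardy space of the unit disc $\mathbb{D}$, with the norm $\|\cdot\|_p$ taken with respect to normalized arc length on the unit circle $\mathbb{T}$. This note gives a short proof of the theorem of Brevig and Seip \cite{BS2024} on the backward shift
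\[Bf(z) \coloneqq \frac{f(z)-f(0)}{z}.\]

\begin{theorem}[Brevig--Seip]
If $f$ belongs to $H^1$, then
\[\|Bf\|_1 \leq \frac{2}{\sqrt{3}} \|f\|_1.\]
The functions giving equality are precisely the constant multiples of
\[\left(\frac{\sqrt{3}+I}{\sqrt{3}-I}\right)^2,\]
with $I$ ranging over the inner functions that vanish at the origin.
\end{theorem}

By an inner function we mean a bounded analytic function in $\mathbb{D}$ whose boundary values have modulus $1$ almost everywhere. Two textbook facts will be used. One is that every $H^1$ function is the Poisson integral of its boundary values \cite[Theorem~3.1]{Duren1970}. The other is F.~Riesz's theorem on dividing out zeros, which is stated in the next section.

Let us recall what is known about the norm of $B$ on $H^p$, which is $1$ when $p=2$. Ferguson \cite{Ferguson2017} found the value $2$ for $p=\infty$ and the upper bound $1.7047$ for $p=1$. After \cite{BS2024}, Bampouras and Llinares \cite{BL2026} showed that the norm for $p=4$ is the fourth root of the golden ratio. Andersson, Bampouras, and Llinares \cite{ABL2026} have since proved that the norm is attained for all $0<p<\infty$, and for $p\neq2$ they describe the extremal functions by means of least superharmonic majorants and universal covering maps.

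The only earlier proof of the theorem that we know of is the original one. It treats $f-f(0)$ as a difference of two squares and applies the Cauchy--Schwarz inequality. The principal square root $f^{1/2}$ used there need not be analytic. To compensate, one shows that $\mre f^{1/2}$ is subharmonic, carries the sub-mean value inequality to the boundary, and determines when it is an equality. The constant then comes from an optimization, and the extremal functions from the theory of outer functions and a norm computation.

We keep two ideas from \cite{BS2024}: the difference of squares, and the M\"obius transformation that produces $I$. Our contribution is to polarize the former, writing
\begin{equation} \label{eq:polar}
2(vw-1) = (v-1)(w+1)+(w-1)(v+1).
\end{equation}
Since $v$ and $w$ may now differ, two analytic factors of $f$ can take the place of $f^{1/2}$. A single integration then gives the sharp bound, with a remainder that forces the factors of an extremal function to coincide. The subharmonicity argument, the optimization, the outer functions, and the norm computation all become unnecessary.

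Factoring an $H^1$ function into two $H^2$ functions is a classical device going back to F.~Riesz \cite{Riesz1923}. It is also a familiar strategy to obtain a sharp constant by integrating a pointwise inequality in two complex variables, as Hollenbeck and Verbitsky \cite{HV2000} did for the Riesz projection. Where they need a plurisubharmonic correction term, an affine one will do here.

\section{Proof}
We begin with the pointwise inequality.

\begin{lemma}
All complex numbers $v$ and $w$ satisfy
\begin{equation} \label{eq:point}
\sqrt{3}\,|vw-1| \leq |v|^2+|w|^2+2-\mre(v+w).
\end{equation}
When $v=w$, the two sides agree exactly when $\sqrt{3}\,|w-1|=|w+1|$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar} and the inequality $2\sqrt{3}\,xy\leq 3x^2+y^2$,
\begin{align*}
4\sqrt{3}\,|vw-1| &\leq 2\sqrt{3}\,|v-1||w+1|+2\sqrt{3}\,|w-1||v+1| \\
&\leq 3|v-1|^2+|w+1|^2+3|w-1|^2+|v+1|^2 \\
&= 4\big(|v|^2+|w|^2+2-\mre(v+w)\big).
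\end{align*}
If $v=w$, then the first step loses nothing and the second loses exactly $2\big(\sqrt{3}\,|w-1|-|w+1|\big)^2$.
\end{proof}

Riesz's theorem \cite[Theorem~2.5]{Duren1970} says that every $f\not\equiv0$ in $H^1$ is a Blaschke product times a zero-free $H^1$ function. The first factor is inner, and the second has an analytic square root. Thus $f=Jh^2$ with $J$ inner and $h$ in $H^2$, and by moving a unimodular constant into $J$ we can arrange that $h(0)>0$. With $g\coloneqq Jh$, we have
\begin{equation} \label{eq:factor}
f=gh, \qquad \|g\|_2^2=\|h\|_2^2=\|f\|_1.
\end{equation}

\begin{proof}[Proof of the theorem]
Note that $\|Bf\|_1=\|f-f(0)\|_1$. If $f(0)=0$, the bound therefore holds, and it is strict unless $f\equiv0$. By homogeneity, it remains to consider $f(0)=1$. Factor $f$ as in \eqref{eq:factor} and put $a\coloneqq h(0)>0$, so that $g(0)=1/a$. Take $v=g(e^{i\theta})$ and $w=h(e^{i\theta})$ in \eqref{eq:point} and integrate over $\mathbb{T}$. Since the means of $g$ and $h$ are $1/a$ and $a$, the result is
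\begin{equation} \label{eq:main}
\sqrt{3}\,\|Bf\|_1 \leq 2\|f\|_1+2-\frac{1}{a}-a = 2\|f\|_1-\frac{(a-1)^2}{a}.
\end{equation}
This proves the bound.

Assume now that $\sqrt{3}\,\|Bf\|_1=2\|f\|_1$. Then \eqref{eq:main} forces $a=1$. Hence $J(0)=1$, so $J\equiv1$ by the maximum principle. In other words, $g=h$ and $f=h^2$. The inequality that we integrated must also be an equality almost everywhere, so the lemma gives
\begin{equation} \label{eq:circle}
\sqrt{3}\,|h-1|=|h+1| \quad \text{almost everywhere on } \mathbb{T}.
\end{equation}
Squaring and expanding turns \eqref{eq:circle} into $|h-2|^2=3$. The Poisson formula then yields $|h-2|\leq\sqrt{3}$, and thus $|h+1|\geq3-\sqrt{3}$, throughout $\mathbb{D}$. It follows that
\[I\coloneqq\sqrt{3}\,\frac{h-1}{h+1}\]
is bounded and analytic in $\mathbb{D}$. It is inner by \eqref{eq:circle}, and $I(0)=0$ because $h(0)=1$. Solving for $h$, we arrive at
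\begin{equation} \label{eq:extremal}
h=\frac{\sqrt{3}+I}{\sqrt{3}-I},
\end{equation}
so $f=h^2$ has the stated form.

Conversely, let $I$ be any inner function with $I(0)=0$, and define $h$ by \eqref{eq:extremal}. Then $h$ is bounded and analytic, $h(0)=1$, and \eqref{eq:circle} holds since $\sqrt{3}\,(h-1)=I(h+1)$. By the lemma, \eqref{eq:point} is an equality almost everywhere for $v=w=h(e^{i\theta})$, and integrating it gives $\sqrt{3}\,\|B(h^2)\|_1=2\|h^2\|_1$.
\end{proof}

\end{document}
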